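\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W^\infty}
\newcommand{\SP}{\mathcal{SP}^\infty}
\newcommand{\Lev}{\mathcal L}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\epsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Up}{\Upsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Uniform $q$-convexity along arbitrary subvarieties]
{Uniform $q$-convexity along arbitrary subvarieties in coverings of complex spaces}
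\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every closed analytic subset $Y$ of dimension at most $q$ in a reduced Hermitian complex space $X$ is shown to have a neighborhood $\Omega$ with the following property. A covering space of $X$ admits a $C^\infty$ exhaustion function whose Levi form has nonnegative trace on all $q$-planes over $\Omega$ if and only if the compact $q$-dimensional irreducible components of the preimage of $Y$ form no infinite connected chain. The traces can be made positive outside a uniform neighborhood of these components. This removes the projectivity and compactness hypotheses from a theorem of Fraboni and Napier and strengthens its conclusion. For $Y$ the exceptional set of a $1$-convex space $X$, one may take $\Omega=X$. The bound $\dim Y\le q$ is sharp, even when $Y$ is a projective manifold whose preimage is Stein.
\end{abstract}

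\maketitle

\section*{Introduction}

A theorem of Fraboni and Napier \cite[Theorem~0.1]{FN} provides, for each projective compact analytic subset $Y$ of dimension $q>0$ in a connected reduced complex space $X$, a neighborhood $\Omega$ of $Y$ with the following property. Let $\Up\colon\wh X\to X$ be a connected covering space in which the compact $q$-dimensional irreducible components of $\Up^{-1}(Y)$ form no infinite connected chain. Then $\wh X$ has a $C^\infty$ exhaustion function which is weakly $q$-convex on $\Up^{-1}(\Omega)$ and strongly $q$-convex there off a discrete set of levels. This followed work of Napier \cite{Na} and Col\c toiu \cite{Co} on curves, of Col\c toiu and V\^aj\^aitu \cite{CV} and Miyazawa \cite{Mi} on fibers of proper maps, and of Fraboni \cite{Fr} on projective subvarieties of manifolds. The proof in \cite{FN} needs a nowhere dense analytic subset of $Y$ with smooth Stein complement, and already for a general torus of dimension $2$ there is none. Our goal is to remove every hypothesis on $Y$ except the bound on its dimension, and to show that this bound cannot be removed.

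Complex spaces will be reduced and second countable, analytic subsets closed, and coverings unbranched. A $C^\infty$ function is \emph{strongly $q$-convex} (\emph{weakly $q$-convex}) if, in local embeddings into $\C^N$, it has extensions whose Levi forms have at most $q-1$ nonpositive (respectively, negative) eigenvalues. A space is \emph{$q$-complete} if it has a strongly $q$-convex exhaustion function. A Hermitian metric $g$ determines smaller classes $\SP(g,q)$ and $\W(g,q)$, for which the trace of the Levi form on every $q$-plane must be positive (respectively, nonnegative); see Definition~\ref{classes}. These smaller classes are closed under addition.

For a covering $\Up\colon\wh X\to X$ we write $\hat g=\Up^*g$, $\wh Y=\Up^{-1}(Y)$, and $\wh\Omega=\Up^{-1}(\Omega)$. For $Z\subset\wh X$ and a positive continuous function $\eps$ on $X$, we set
\[
N(Z;\eps)=\{x\in\wh X\mid \dist_{\hat g}(x,Z)<\eps(\Up(x))\},\qquad N(\emptyset;\eps)=\emptyset .
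\]
Our main theorem is the following; Theorem~\ref{general} is a more flexible form of the existence statement.

\begin{thm}\label{main}
Let $(X,g)$ be a connected Hermitian complex space, let $q\ge1$, let $Y$ be any analytic subset of dimension $\le q$, and let $\eps$ be a positive continuous function on $X$. Then there are a neighborhood $\Omega$ of $Y$ and a positive continuous function $\delta$ on $X$ such that, for every connected covering space $\Up\colon\wh X\to X$, the following are equivalent. Here $Z$ is the union of the compact $q$-dimensional irreducible components of $\wh Y$.
\begin{enumerate}
\item[(a)] Every connected component of $Z$ is compact.
\item[(b)] Some $C^\infty$ exhaustion function on $\wh X$ is of class $\W(\hat g,q)$ on some neighborhood of $\wh Y$.
\item[(c)] For every set $F\subset\R$ which is unbounded above, there is a $C^\infty$ exhaustion function $\vphi$ on $\wh X$ such that
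\begin{enumerate}
\item[(i)] $\vphi$ is of class $\W(\hat g,q)$ on $\wh\Omega$;
\item[(ii)] $\vphi$ is of class $\SP(\hat g,q)$ near each point of $\wh\Omega$ which does not lie in $N(Z;\eps)\cap\vphi^{-1}(F)$; and
\item[(iii)] $\vphi$ is locally constant on $N(Z;\delta)$.
\end{enumerate}
\end{enumerate}
\end{thm}

Condition (a) is the hypothesis on the covering in \cite{FN}, so their theorem follows on taking $F=\Z$. Here $Y$ need not be projective, K\"ahler, or compact. Moreover, the trace condition holds on all of $\wh\Omega$, whereas in \cite[Theorem~7.1]{FN} it is asserted only near the preimage of a lower-dimensional set. With this stronger conclusion, (a) becomes necessary as well as sufficient. For $q=1$, the obstruction coming from infinite chains was already noted in \cite{Co}.

Recall that $X$ is \emph{$1$-convex} if there is a proper holomorphic surjection $\pi$ onto a Stein space which is an isomorphism over the complement of a finite set $E$. Taking $E$ minimal, we call $\pi^{-1}(E)$ the \emph{exceptional set}. In this situation there is no need to pass to a neighborhood.

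\begin{thm}\label{oneconvex}
If $X$ is $1$-convex and its exceptional set $Y$ has dimension $\le q$, then Theorem~\ref{main} holds with $\Omega=X$. In particular, a connected covering space of $X$ is $q$-complete if and only if it contains no compact analytic subset of dimension $q$.
\end{thm}

For coverings of $1$-convex manifolds with $q=1$, compare \cite{Co}.

By theorems of Siu \cite{Si} and Demailly \cite{De}, a $q$-complete subvariety of any dimension has a $q$-complete neighborhood. One might therefore expect that the bound $\dim Y\le q$ in Theorem~\ref{main} could be replaced by $q$-completeness of $\wh Y$. This fails whenever $q<\dim Y$.

\begin{thm}\label{sharp}
Let $Y\subset\PP^N$ be a connected compact complex submanifold of dimension $n\ge2$, and let $\Omega$ be any neighborhood of $Y$. Let $\Up\colon\wh\Omega\to\Omega$ be a covering space for which $\wh Y\to Y$ is a connected Galois covering with group $\Z^m$, $m\ge1$. Then:
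\begin{enumerate}
\item[(a)] every weakly $(n-1)$-convex function on $\wh\Omega$ is bounded above on $\wh Y$;
\item[(b)] there is no strongly $(n-1)$-convex function on $\wh\Omega$; and
\item[(c)] every plurisubharmonic function on $\wh\Omega$ is constant near $\wh Y$.
\end{enumerate}
\end{thm}

\begin{rmks}
1. Let $Y\subset\PP^N$ be an abelian variety of dimension $n\ge2$, let $X$ be a tubular neighborhood, and let $\wh X$ be the universal covering. Then $\wh Y=\C^n$ is Stein. Yet for no $q<n$ and no $\Omega$ is an exhaustion function on $\wh X$ weakly $q$-convex on $\wh\Omega$. For $q=1$, a non-K\"ahler example of a different kind comes from Nakamura's threefold \cite{Nk}, which is covered by $\C^3$ but has small deformations with non-Stein universal covering. We do not give an intrinsic description of the coverings for which the conclusion does hold when $q<\dim Y$.

2. The proof of Theorem~\ref{main} rests on Demailly's construction of subharmonic exhaustion functions (\cite{De}; see also \cite{NR}), in which the defect of one compactly supported function is absorbed by the next along a chain leading to infinity. In \cite{FN} this is carried out on the regular part of $\wh Y$, and the result is thickened by a holomorphic retraction; that is where a Stein set is needed. We reverse the order. A locally finite supply of compactly supported functions is thickened once and for all in $X$, and the chains are formed afterwards in the covering. The induction over singular strata in Section~\ref{bumps} is in the spirit of Ohsawa \cite{Oh} and \cite{De}.
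\end{rmks}

\section{Hermitian metrics and traces of the Levi form}\label{prelim}

Throughout Sections \ref{prelim}--\ref{convexsect}, $(X,g)$ is a connected Hermitian complex space and $q$ is a positive integer. Thus $g$ is a family of Hermitian inner products on the Zariski tangent spaces, locally induced by a Hermitian metric $g'$ on the ambient space of an embedding. The associated length metric $\dist_g$ induces the topology of $X$ \cite[Proposition~1.1]{FN}. We write $\Lev f$ for the Levi form of $f$. The following classes go back to Grauert and Riemenschneider \cite{GR}; we use the formulation of \cite[Definition~2.1]{FN}.

\begin{defn}\label{classes}
A real $C^\infty$ function $f$ on an open subset of $\C^N$ with a Hermitian metric $g'$ is \emph{$q$-positive} (\emph{$q$-semipositive}) at $z$ if the $g'$-trace of $\Lev f$ on every $q$-dimensional subspace of the tangent space at $z$ is positive (nonnegative).

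A function $\vphi$ on an open set $W\subset X$ is \emph{of class $\SP(g,q)$} (\emph{of class $\W(g,q)$}) if the following holds. For every analytic subset $A$ of an open subset of $W$, every local embedding of $A$ into $\C^N$, and every ambient metric $g'$ inducing $g$ on $A$, the function $\vphi|_A$ has local extensions which are everywhere $q$-positive ($q$-semipositive).
\end{defn}

Functions of class $\SP(g,q)$ are strongly $q$-convex, and those of class $\W(g,q)$ are weakly $q$-convex. The class $\W(g,q)$ is closed under sums, and $\SP(g,q)+\W(g,q)\subset\SP(g,q)$.

\begin{lem}[cf.\ {\cite[Lemma~3.2]{FN}}]\label{linear}
Let $f$ be a real $C^\infty$ function and $\Psi$ a holomorphic map into $\C^m$, both defined near a compact set $L\subset\C^N$. Suppose that, for each $z\in L$, $\Lev f$ has positive trace on every $q$-dimensional subspace of $\ker d\Psi_z$. Then $f+\lambda|\Psi|^2$ is $q$-positive on $L$ for all large $\lambda$.
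\end{lem}

\begin{proof}
On the compact space of $q$-planes at points of $L$, the trace of $\Lev|\Psi|^2=|d\Psi|^2$ is continuous and nonnegative. On its zero set, the trace of $\Lev f$ is positive.
\end{proof}

\begin{lem}[cf.\ {\cite[Proposition~2.2]{FN}}]\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] If, for one embedding of a neighborhood of $p\in X$ and one ambient metric inducing $g$, the function $\vphi$ has an extension which is $q$-positive at $p$, then $\vphi$ is of class $\SP(g,q)$ near $p$.
\item[(b)] If $\vphi$ is of class $\SP(g,q)$ near a compact set $K$ and $\tau$ is $C^\infty$, then $\tau+C\vphi$ is of class $\SP(g,q)$ near $K$ for all large $C$.
\end{enumerate}
\end{lem}

\begin{proof}
The extension $\vphi'$ in (a) is $q$-positive near $p$. Let $A$ be an analytic set through a nearby point $x$, embedded in $\C^M$ with an ambient metric inducing $g$. The first embedding, restricted to $A$, extends to a holomorphic map $H$ on a neighborhood of $x$ in $\C^M$, and $dH_x$ is isometric on $T_xA$. Hence $\Lev(\vphi'\circ H)$ has positive trace on the $q$-planes in $T_xA$. Apply Lemma~\ref{linear} with $L=\{x\}$ and with $\Psi$ a tuple of generators of the ideal of $A$ at $x$. This gives an extension of $\vphi|_A$ which is $q$-positive near $x$. Part (b) follows from (a) by covering $K$ with finitely many compact pieces of local embeddings.
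\end{proof}

We will also need the usual maximum principle.

\begin{lem}\label{maxprin}
Let $A$ be a complex space with $\dim_xA\ge q$. A strongly $q$-convex function on $A$ cannot have a local maximum at $x$, and a weakly $q$-convex function cannot have a strict local maximum at $x$.
\end{lem}

\begin{proof}
An extension of a strongly $q$-convex function is strictly plurisubharmonic near $x$ on an affine subspace through $x$ of codimension at most $q-1$. This subspace meets $A$ in a set containing a curve through $x$. Normalizing a branch of the curve, we get a subharmonic function on a disk which is not constant near the center, and so has no local maximum there. For the second claim, pass to a local irreducible component of dimension $\ge q$ and add a small positive multiple of $|z|^2$. The sum would be strongly $q$-convex with a local maximum near $x$.
\end{proof}

\begin{defn}
A nonnegative $C^\infty$ function $f$ is \emph{admissible at $x$} if, on some neighborhood $W$ of $x$, it is of class $\W(g,q)$, and it is of class $\SP(g,q)$ on $W\cap\{f>0\}$. It is \emph{strictly admissible at $x$} if, in addition, $f(x)>0$. The set of points at which $f$ is not admissible is denoted by $E(f)$.
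\end{defn}

The set $E(f)$ is a closed subset of $\supp f$. A locally finite sum of functions admissible at $x$ is admissible at $x$. If $f$ is strictly admissible at each point of a compact set and $\tau\ge0$ is $C^\infty$, then the same is true of $\tau+Cf$ for all large $C$, by Lemma~\ref{basic}. We fix a $C^\infty$ convex function $\chi$ on $\R$ with $\chi=0$ on $(-\infty,0]$ and $\chi'>0$ on $(0,\infty)$. Since $\Lev\chi(\psi)\ge\chi'(\psi)\Lev\psi$, the function $\chi(\psi)$ is admissible wherever $\psi$ is of class $\SP(g,q)$.

\section{An admissible function with compact support}\label{bumps}

Let $Y\subset X$ be an analytic subset of dimension $\le q$. We denote by $Y^\circ$ the set of regular points at which $Y$ has dimension $q$. Then $S=Y\sm Y^\circ$ is analytic of dimension $<q$. An open set $U\subset X$ will be called a \emph{chart} if it lies in an open set $O$ which is properly embedded in a ball $\mathbb B\subset\C^N$ carrying a Hermitian metric that induces $g$. We then regard $O$ as a subset of $\mathbb B$. The goal of this section is a function whose defect along $Y$ is confined to a prescribed small part of $Y^\circ$.

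\begin{prop}\label{bump}
Let $U$ be a chart such that $Y^\circ\cap U$ has finitely many connected components, and let $V$ be an open subset of $Y^\circ\cap U$ meeting each of them. For every compact set $K\subset U$, there is a nonnegative $C^\infty$ function $h$ with compact support in $U$ such that $h>0$ on $K$ and $E(h)\cap Y\subset V$.
\end{prop}

\begin{lem}\label{singular}
For every chart $U$ and every compact set $K\subset U$, there is a nonnegative $C^\infty$ function $f$ with compact support in $U$ such that $f>0$ on $K$ and $E(f)\cap S=\emptyset$.
\end{lem}

\begin{proof}
Choose an open set $U'\subset\mathbb B$ with $U'\cap O=U$. Choose a $C^\infty$ function $\psi_q$ on $\mathbb B$ which equals $2$ on $K$ and $-2$ outside a compact set $L\subset U'$, and a compact neighborhood $L'\subset U'$ of $L$. Let $S_0=S\cap O$, and let $S_{j+1}$ be the singular set of $S_j$. Then $S_q=\emptyset$. By descending induction on $j$, we construct functions $\psi_j$ which are $q$-positive on $S_j\cap L'$ and satisfy $0\le\psi_j-\psi_{j+1}\le1/q$ on $L'$.

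Given $\psi_{j+1}$, the points of $S_j\cap L'$ at which it is not $q$-positive form a compact subset $L_j$ of the regular part of $S_j$. By Cartan's Theorem~A, there is a holomorphic map $\Psi$ on $\mathbb B$ whose components vanish on $S_j$ and generate its ideal at each point of $L'$. Fix $t>0$ with $t(|\Psi|^2+1)^{1/2}\le1/q$ on $L'$, and for $0<\eta<1$ set
\[
\psi_j=\psi_{j+1}+t(|\Psi|^2+\eta)^{1/2}.
\]
The added term is plurisubharmonic, and at points of $S_j$ its Levi form is $t|d\Psi|^2/(2\sqrt\eta)$. At points of $L_j$ we have $\dim\ker d\Psi<q$, so the hypothesis of Lemma~\ref{linear} holds vacuously. Hence, for small $\eta$, $\psi_j$ is $q$-positive on $L_j$, and therefore on $S_j\cap L'$.

We have $\psi_0\ge2$ on $K$ and $\psi_0\le-1$ on $L'\sm L$. The function equal to $\chi(\psi_0)$ on $L'\cap O$ and to $0$ elsewhere has the required properties.
\end{proof}

\begin{lem}\label{regular}
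Let $U$ be a chart, let $P$ be a connected component of $Y^\circ\cap U$, let $K\subset P$ be compact, and let $V\subset P$ be open and nonempty. Then there is a nonnegative $C^\infty$ function $\beta$, with compact support in the open set $W_P=U\sm(Y\sm P)$, such that $\beta>0$ on $K$ and $E(\beta)\cap Y\subset V$.
\end{lem}

\begin{proof}
Choose a smoothly bounded connected domain $G\Subset P$ which contains $K$ and meets $V$. Choose a $C^\infty$ function $u$ on $P$ with $u>0$ on $G$, $u<0$ on $P\sm\ov G$, $du\ne0$ on $\partial G$, and only finitely many critical points in $G$. Since $G$ is connected of real dimension at least $2$, a diffeomorphism with compact support in $G$ moves these points into $V$. So we may assume that $du\neq0$ on $\ov G\sm V$. For large $t$, the function $v=e^{tu}-1$ on the $q$-dimensional manifold $P$ then satisfies
\[
\tr_g\Lev v=te^{tu}\left(\tr_g\Lev u+t|\partial u|_g^2\right)>0\quad\text{on }\ov G\sm V.
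\]

Choose an open set $W'\subset\mathbb B$ with $W'\cap O=W_P$. Then $P$ is a closed submanifold of $W'$, and we may extend $v$ to a $C^\infty$ function on $W'$. Let $\Psi$ be a holomorphic map on $\mathbb B$ whose components vanish on $Y\cap O$ and generate its ideal at each point of $\ov G$. By Lemma~\ref{linear}, $\psi=v+\lambda|\Psi|^2$ is $q$-positive on $\ov G\sm V$ for large $\lambda$. Let $\beta=\zeta\chi(\psi)$, where $\zeta\ge0$ has compact support in $W'$ and equals $1$ near $\ov G$. Then $\beta>0$ on $G$, and $\beta$ is admissible at each point of $\ov G\sm V$. Since $\psi<0$ on $P\sm\ov G$, it vanishes near each point of $Y\sm\ov G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bump}]
Take $f$ as in Lemma~\ref{singular}. Then $L=E(f)\cap Y$ is a compact subset of $Y^\circ\cap U$. For each component $P$ of $Y^\circ\cap U$, let $\beta_P$ be given by Lemma~\ref{regular} for the sets $L\cap P$ and $V\cap P$. The sum $\sum_P\beta_P$ is admissible at each point of $Y\sm V$ and strictly admissible on the compact set $L\sm V$. So we may take $h=f+C\sum_P\beta_P$ with $C$ large.
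\end{proof}

Lemma~\ref{singular} also yields a strong maximum principle at singular points, with no K\"ahler assumption on $g$.

\begin{lem}\label{constant}
A function $\vphi$ of class $\W(g,q)$ near a compact irreducible analytic set $A$ of dimension $q$ is constant on $A$.
\end{lem}

\begin{proof}
Let $M=\max_A\vphi$. On the connected manifold $A_{\rm reg}$ we have $\tr_g\Lev\vphi\ge0$. By Hopf's maximum principle, it suffices to show that $M$ is attained on $A_{\rm reg}$. Suppose that it is not, and let $\vphi(p)=M$ with $p\in A$. Apply Lemma~\ref{singular} with $Y=A$ and $K=\{p\}$. The set $E(f)\cap A$ is compact and lies in $A_{\rm reg}$, so $\vphi+tf<M$ on it for small $t>0$. The maximum of $\vphi+tf$ on $A$ exceeds $M$. It is therefore attained at a point $x\notin E(f)$ with $f(x)>0$. But then $\vphi+tf$ is of class $\SP(g,q)$ near $x$, contrary to Lemma~\ref{maxprin}.
\end{proof}

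\section{An admissible function in a uniform neighborhood}\label{uniform}

In this section we assemble lifts of the above functions in an arbitrary covering. No hypothesis on chains of compact components is needed for this. In a covering, admissibility refers to the metric $\hat g$.

\begin{prop}\label{key}
Let $Y$ be an analytic subset of dimension $\le q$ and let $\eps$ be a positive continuous function on $X$. Then there are a neighborhood $\Omega$ of $Y$ and a positive continuous function $\delta$ on $X$ with the following property. Let $\Up\colon\wh X\to X$ be a connected covering space, and let $Z$ be a union of irreducible components of $\wh Y$ which includes all compact ones of dimension $q$. Then there is an open set $T$ with $N(Z;\delta)\subset T\subset N(Z;\eps)$ such that:
\begin{enumerate}
\item[(a)] For every real $C^\infty$ function $\tau$ and every continuous function $\theta$ on $\wh X$, there is a nonnegative $C^\infty$ function $\alpha$ on $\wh X$ such that
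\begin{enumerate}
\item[(i)] $\alpha=0$ on $N(Z;\delta)$;
\item[(ii)] $\alpha$ is admissible at each point of $\wh\Omega$; and
\item[(iii)] near each point of $\wh\Omega\sm T$, we have $\alpha>\theta$ and $\tau+\alpha$ is of class $\SP(\hat g,q)$.
\end{enumerate}
\item[(b)] If the connected components of $Z$ are compact, then $T$ is contained in the union of a locally finite family of pairwise disjoint compact sets.
\end{enumerate}
\end{prop}

\begin{lem}\label{cover}
There are a locally finite family of connected relatively compact charts $U_i$, and compact sets $K_i\subset U_i$ covering $X$, such that each $Y^\circ\cap U_i$ has finitely many connected components and the following holds. In any connected covering space, call the components of $\Up^{-1}(U_i)$ the \emph{sheets} over $U_i$. Then:
\begin{enumerate}
\item[(a)] Each sheet over $U_i$ is relatively compact and is mapped isomorphically onto $U_i$, and the family of all sheets is locally finite.
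\item[(b)] Any two points $x,x'$ of a sheet satisfy $\dist_{\hat g}(x,x')<\eps(\Up(x))$.
\item[(c)] If the closures of two sheets $\sigma,\sigma'$ meet, then $\Up$ is injective on $\sigma\cup\sigma'$, and any two irreducible components of $\wh Y$ meeting $\sigma\cup\sigma'$ intersect.
\end{enumerate}
\end{lem}

\begin{proof}
Call a metric ball $B$ with center $p$ and radius $r$ \emph{small} if $2r<\inf_B\eps$ and if $B$ lies in a simply connected domain $O$ such that every irreducible component of $Y\cap O$ which meets $B$ contains $p$. Since $X$ is locally contractible, each point is the center of a small ball. In any covering, a component $\wh B$ of $\Up^{-1}(B)$ is mapped isomorphically onto $B$, and its points are at distance $<r$ from the lift of $p$. Every irreducible component of $\wh Y$ which meets $\wh B$ contains this lift.

Each point $p$ also has arbitrarily small connected neighborhoods $U$ for which $Y\cap U$ has finitely many irreducible components. Indeed, from any neighborhood we may delete the irreducible components of its intersection with $Y$ that miss $p$, and then take the connected component of $p$. By paracompactness, the cover by small balls has an open star refinement. So there is a locally finite cover by relatively compact charts $U_i$ of this kind such that, for each $i$, all of the sets $\ov U_j$ meeting $\ov U_i$ lie in one small ball. Properties (a)--(c) follow from the first paragraph, and the $K_i$ are obtained by shrinking the cover.
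\end{proof}

A \emph{ray} in a graph is an infinite sequence of distinct vertices in which consecutive terms are adjacent.

\begin{lem}\label{rays}
In an infinite connected locally finite graph $\Gamma$, one can choose for each vertex $a$ a ray starting at $a$, in such a way that each vertex lies on only finitely many of the chosen rays.
\end{lem}

\begin{proof}
Enumerate the vertices as $v_1,v_2,\dots$, and for $k\ge0$ let $\Gamma_k$ be obtained by deleting $v_1,\dots,v_k$. Each $\Gamma_k$ has finitely many components, so all but finitely many vertices lie in infinite components of $\Gamma_k$. Given $a$, take the largest $k$ for which $a$ lies in an infinite component of $\Gamma_k$. By K\"onig's lemma, we may choose a ray from $a$ in that component. This ray can contain $v_l$ only if $a$ lies in no infinite component of $\Gamma_l$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
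Fix $U_i$ and $K_i$ as in Lemma~\ref{cover}. The components of the sets $Y^\circ\cap U_i$ will be called \emph{plaques}; each plaque is understood to carry its index $i$. They form a locally finite family of relatively compact sets covering $Y^\circ$.

\smallskip
\noindent\textbf{Step 1. The choices in $X$.}
For each pair of plaques which meet, including each plaque paired with itself, choose a point in the intersection. The set $\Sigma$ of chosen points has only finitely many elements in each $U_i$. For $b\in\Sigma$, choose a connected neighborhood $V_b$ of $b$ in $Y^\circ$ whose closure is compact and lies in every plaque containing $b$. We may take these closures to be pairwise disjoint. Proposition~\ref{bump} and Lemma~\ref{regular} provide the following nonnegative functions.
\begin{itemize}
\item For each $i$, a function $h_i$ with compact support in $U_i$, such that $h_i>0$ on $K_i$ and $E(h_i)\cap Y\subset\bigcup_{b\in\Sigma\cap U_i}V_b$.
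\item For each plaque $P$ and each ordered pair of distinct points $a,b\in\Sigma\cap P$, a function $\beta_{P,a,b}$ with compact support in $W_P$, such that $\beta_{P,a,b}>0$ on $\ov V_a$ and $E(\beta_{P,a,b})\cap Y\subset V_b$.
\end{itemize}
For fixed $a$ there are only finitely many functions $\beta_{P,a,b}$, and they are strictly admissible on $\ov V_a$. Hence they are all strictly admissible on $\ov G_a$ for some connected neighborhood $G_a$ of $\ov V_a$ in $X$. We choose the sets $\ov G_a$ to be pairwise disjoint, with $\ov G_a\subset U_i$ whenever $a\in U_i$.

The compact sets
\[
E(h_i)\sm\bigcup_{b\in\Sigma\cap U_i}G_b\qquad\text{and}\qquad E(\beta_{P,a,b})\sm G_b
\]
form a locally finite family and do not meet $Y$. Let $\Omega$ be a neighborhood of $Y$ whose closure meets none of them. Let $\delta$ be a positive continuous function on $X$ such that $\delta\le\dist_g(C,X\sm W)$ on $C$ for each pair $(C,W)$ in the locally finite list
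\begin{equation}\label{pairs}
(K_i,U_i),\qquad(\supp h_i,U_i),\qquad(\supp\beta_{P,a,b},W_P).
\end{equation}
None of these choices involves a covering.

\smallskip
\noindent\textbf{Step 2. The set $T$.}
Now let $\wh X$ and $Z$ be given, and set $D=\Up^{-1}(\ov\Omega)$. For a sheet $\sigma$ over $U_i$, let $K_\sigma$ and $h_\sigma$ be the lifts of $K_i$ and $h_i$ to $\sigma$. Lifted functions are always extended by $0$. If $(C,W)$ is one of the pairs \eqref{pairs}, lifted to a sheet, then path lifting shows that the ball of radius $\delta(\Up(x))$ about any $x\in C$ lies in $W$. Thus, for such lifted pairs,
\begin{equation}\label{away}
W\cap Z=\emptyset\quad\Longrightarrow\quad C\cap N(Z;\delta)=\emptyset .
\end{equation}

Let $T$ be the union of the sheets which meet $Z$. The sets $K_\sigma$ cover $\wh X$, so \eqref{away} gives $N(Z;\delta)\subset T$. Lemma~\ref{cover}(b) gives $T\subset N(Z;\eps)$. Suppose that the connected components $Z_k$ of $Z$ are compact, and let $T_k$ be the union of the closures of the sheets meeting $Z_k$. By parts (a) and (c) of Lemma~\ref{cover}, the $T_k$ are compact, pairwise disjoint, and locally finite. This proves (b).

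\smallskip
\noindent\textbf{Step 3. A graph.}
Take the points of $\Up^{-1}(\Sigma)$ as vertices. Join two distinct vertices if they lie in a common lifted plaque, that is, in the lift of a plaque over $U_i$ to a sheet over $U_i$. Each lifted plaque contains a finite nonempty set of vertices, and each vertex lies in finitely many lifted plaques. So the graph is locally finite. Two lifted plaques which meet have a common vertex: by Lemma~\ref{cover}(c), the point chosen for their images has the same lift in both.

Let $A$ be a $q$-dimensional irreducible component of $\wh Y$ not contained in $Z$. Then $A^\circ=A\cap\Up^{-1}(Y^\circ)$ is connected, is dense in $A$, is disjoint from $Z$, and is a union of lifted plaques. Hence the vertices in $A^\circ$ span a connected component of the graph. This component is infinite, for otherwise finitely many lifted plaques would cover $A^\circ$, and $A$ would be compact. Applying Lemma~\ref{rays} to each such component, we attach a ray to every vertex $a\notin Z$.

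\smallskip
\noindent\textbf{Step 4. Moving a defect to infinity.}
For a vertex $b$, let $G_b$ denote the lift of $G_{\Up(b)}$ containing $b$. Let $a=a_0,a_1,a_2,\dots$ be the ray attached to a vertex $a\notin Z$. For each $k$, choose a lifted plaque containing $a_k$ and $a_{k+1}$, and let $P$ be its image. Let $\beta_k$ be the lift of $\beta_{P,\Up(a_k),\Up(a_{k+1})}$ to the corresponding sheet. By Step~1,
\[
\beta_k\text{ is strictly admissible on }\ov G_{a_k},\qquad E(\beta_k)\cap D\subset G_{a_{k+1}} .
\]
The lift of $W_P$ meets $\wh Y$ only in the lifted plaque, so \eqref{away} shows that $\beta_k=0$ on $N(Z;\delta)$.

Set $c_0=1$, and choose $c_k>0$ successively so that $c_{k-1}\beta_{k-1}+c_k\beta_k$ is strictly admissible on $\ov G_{a_k}$. The vertices of the ray are distinct, so the sum
\[
\gamma_a=\sum_{k\ge0}c_k\beta_k
\]
is locally finite and the sets $G_{a_k}$ are disjoint. At a point of $D\cap G_{a_k}$ with $k\ge1$, the only term which can fail to be admissible is $c_{k-1}\beta_{k-1}$, and we group it with $c_k\beta_k$. At every other point of $D$, all terms are admissible. Thus $\gamma_a$ is admissible on $D$, is positive on $\ov G_a$, and vanishes on $N(Z;\delta)$.

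The family $\{\supp\gamma_a\}$ is locally finite. Indeed, a compact set meets finitely many sheets, these contain finitely many vertices, and each vertex lies on finitely many of the rays.

\smallskip
\noindent\textbf{Step 5. The function $\alpha$.}
Let $\sigma$ be a sheet which does not meet $Z$. By Step~1, $E(h_\sigma)\cap D$ lies in the union of the sets $G_a$, where $a$ runs over the finitely many vertices in $\sigma$. For each such $a$, choose $C_{\sigma,a}>0$ so that $h_\sigma+C_{\sigma,a}\gamma_a$ is strictly admissible on the compact set $\ov G_a\cap D$. Then
\[
\alpha_\sigma=h_\sigma+\sum_{a\in\sigma}C_{\sigma,a}\gamma_a
\]
is admissible on $D$ and strictly admissible on $K_\sigma\cap D$. By \eqref{away}, it vanishes on $N(Z;\delta)$. The supports of the $\alpha_\sigma$ form a locally finite family.

By Lemma~\ref{basic}(b), there is a constant $c_\sigma>0$ such that, near $K_\sigma\cap D$, we have $c_\sigma\alpha_\sigma>\theta$ and $\tau+c_\sigma\alpha_\sigma$ is of class $\SP(\hat g,q)$. Set $\alpha=\sum_{\sigma\cap Z=\emptyset}c_\sigma\alpha_\sigma$. Then (i) and (ii) hold. Each point of $\wh\Omega\sm T$ lies in $K_\sigma$ for some sheet $\sigma$ missing $Z$, and the remaining terms of the sum are admissible there. This gives (iii).
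\end{proof}

\section{The main result}\label{mainsect}

We now prove the existence part of Theorem~\ref{main} in a form which allows one to enlarge $Z$ and to prescribe a lower bound.

\begin{thm}\label{general}
Given $Y$ and $\eps$ as in Theorem~\ref{main}, there are $\Omega$ and $\delta$ with the following property. Let $\Up\colon\wh X\to X$ be a connected covering space. Let $Z$ be a union of irreducible components of $\wh Y$ which includes all compact ones of dimension $q$ and has only compact connected components. Let $F\subset\R$ be unbounded above, and let $\theta$ be a continuous function on $\wh X$. Then there is a positive $C^\infty$ exhaustion function $\vphi$ on $\wh X$ which satisfies conditions {\rm(i)--(iii)} of Theorem~\ref{main}{\rm(c)}, and for which $\vphi>\theta$ on $\wh\Omega\sm N(Z;\eps)$.
\end{thm}

\begin{proof}
Take $\Omega$, $\delta$, and $T$ from Proposition~\ref{key}, and let $\{T_k\}$ be the compact sets in part (b). Choose $C^\infty$ functions $0\le\zeta_k\le1$ with $\zeta_k=1$ on $T_k$, whose supports are compact, pairwise disjoint, and locally finite. Let $\tau_0$ be any positive $C^\infty$ exhaustion function on $\wh X$, and choose $t_k\in F$ with $t_k\ge\tau_0$ on $\supp\zeta_k$. Then
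\[
\tau=\Bigl(1-\sum_k\zeta_k\Bigr)\tau_0+\sum_k t_k\zeta_k\ \ge\ \tau_0
\]
is an exhaustion function which is locally constant on $T$, with $\tau(T)\subset F$. Let $\alpha$ be given by Proposition~\ref{key}(a), and set $\vphi=\tau+\alpha$.

Near each point of $\wh\Omega\sm T$, $\vphi$ is of class $\SP(\hat g,q)$ and exceeds $\theta$. Near a point $x\in\wh\Omega\cap T$, $\vphi$ differs from the admissible function $\alpha$ by a constant in $F$. So it is of class $\W(\hat g,q)$ near $x$, and it is of class $\SP(\hat g,q)$ near $x$ unless $\alpha(x)=0$. In the latter case, $x\in N(Z;\eps)\cap\vphi^{-1}(F)$. Finally, $\vphi=\tau$ on $N(Z;\delta)\subset T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{general} shows that (a) implies (c), and (c) clearly implies (b). By Lemma~\ref{constant}, a function as in (b) is constant on each irreducible component of $Z$, and hence on each connected component. Each connected component is thus a closed subset of a level set of an exhaustion function, so it is compact.
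\end{proof}

\begin{rmks}
1. The set on which strictness fails cannot in general be reduced to $Z$, even along $\wh Y$. Let $Y\subset\PP^N$ be the union of a $q$-dimensional abelian variety and a $q$-plane $\Lambda$ meeting it in one point. Let $X$ be a neighborhood which deformation retracts onto $Y$, and let $\wh X$ be its universal covering. Then $\wh Y$ is $\C^q$ with a copy of $\Lambda$ attached at each lattice point. For any $\Omega$, the $q$-planes close to $\Lambda$ which meet $\Lambda$ lie in $\Omega$ and fill a neighborhood of $\Lambda$. By Lemma~\ref{constant}, every function of class $\W(\hat g,q)$ on $\wh\Omega$ is locally constant on a uniform neighborhood of $Z$.

2. Suppose that $Y=\pi^{-1}(b)$ is a fiber of a proper holomorphic map $\pi$. Choose a Stein neighborhood $B$ of $b$ with $\pi^{-1}(B)\subset\Omega$. If $Z=\emptyset$, then adding to $\vphi$ the pullback of a $C^\infty$ plurisubharmonic exhaustion function on $B$ shows that $(\pi\circ\Up)^{-1}(B)$ is $q$-complete. This is the type of result proved in \cite{CV}; the same $B$ serves for all coverings.
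\end{rmks}

\section{Coverings of $1$-convex spaces}\label{convexsect}

Theorem~\ref{oneconvex} will follow from the next proposition. Its proof moves the remaining defects toward higher levels of an exhaustion function on $X$, as in the bumping method of Andreotti and Grauert \cite{AG}.

\begin{prop}\label{global}
Suppose that the analytic set $Y$, of dimension $\le q$, is the zero set of a nonnegative $C^\infty$ exhaustion function $\rho$ on $X$ which is of class $\SP(g,q)$ on $X\sm Y$. Then Theorem~\ref{main} holds with $\Omega=X$.
\end{prop}

\begin{proof}
Take $\Omega$ and $\delta$ from Theorem~\ref{main}. Choose $c>0$ with $\{\rho\le2c\}\subset\Omega$, and decrease $\delta$ so that $\rho<c$ on $N(Y;\delta)$. Only the implication from (a) to (c) needs proof.

Let $\rho(p)\ge2c$. Choose a simply connected chart $U_p\ni p$ on which $\rho>c$ and $|\rho-\rho(p)|<1$, with ambient coordinates $z$ centered at $p$. Choose $s>0$ so that $\{x\in U_p\mid |z(x)|\le2s\}$ is compact. For small $\eta>0$, the function
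\[
\psi=\rho-\rho(p)-\eta|z|^2+\eta s^2/2
\]
is of class $\SP(g,q)$ near this set. Let $\beta_p=\zeta\chi(\psi)$, where $\zeta\ge0$ has compact support in $\{|z|<2s\}$ and equals $1$ on $\{|z|\le s\}$. On $E(\beta_p)$ we have $|z|\ge s$ and $\psi\ge0$, and hence $\rho\ge\rho(p)+\eta s^2/2$. So $p$ has a compact neighborhood $C_p$ such that
\[
\beta_p\text{ is strictly admissible on }C_p,\qquad
\rho>m_p:=\max_{C_p}\rho\ \text{ on }E(\beta_p).
\]
Cover each compact set $\{2c+k\le\rho\le2c+k+1\}$, $k\ge0$, by finitely many $C_p$ with $p$ in that set. The resulting family $\{U_{p_j}\}$ is locally finite, and we may number it so that $m_{p_1}\le m_{p_2}\le\cdots$.

Let $\vphi_0$ be a function on $\wh X$ as in Theorem~\ref{main}(c). Given $\vphi_{j-1}$, form $\vphi_j$ by adding a positive multiple of each lift of $\beta_{p_j}$. These lifts have disjoint supports, so the multiples can be chosen to make $\vphi_j$ of class $\SP(\hat g,q)$ near $\Up^{-1}(C_{p_j})$. The total sum is locally finite, and it defines a $C^\infty$ exhaustion function $\vphi\ge\vphi_0$.

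For $k>j$ we have $\rho\le m_{p_k}$ on $C_{p_j}$, so $\beta_{p_k}$ is admissible there. Hence $\vphi$ is of class $\SP(\hat g,q)$ near $\{\rho\circ\Up\ge2c\}$. On $\{\rho\circ\Up<2c\}\subset\wh\Omega$, the difference $\vphi-\vphi_0$ is admissible, so $\vphi$ is of class $\W(\hat g,q)$. If it fails to be of class $\SP(\hat g,q)$ near a point $x$ of this set, then so does $\vphi_0$, and $\vphi(x)=\vphi_0(x)$. Finally, $\vphi=\vphi_0$ on $N(Z;\delta)$. Thus (i)--(iii) hold on all of $\wh X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{oneconvex}]
Let $\pi\colon X\to B$ be the map onto a Stein space, with $Y=\pi^{-1}(E)$. Let $\lambda$ be a $C^\infty$ strictly plurisubharmonic exhaustion function on $B$, and fix $t$ with $\lambda<t$ on $E$. By Cartan's theorems, there are finitely many holomorphic functions $f_j$ on $B$ which vanish on $E$, have no other common zero in $\{\lambda\le t\}$, and give a local embedding at each point of $\{\lambda\le t\}$. Then $\sum|f_j|^2+\chi(\lambda-t)$ is a strictly plurisubharmonic exhaustion function with zero set $E$. Proposition~\ref{global} applies to its pullback to $X$.

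If $\wh X$ has no compact analytic subset of dimension $q$, then $Z=\emptyset$, and we get an exhaustion function of class $\SP(\hat g,q)$ on $\wh X$. The converse follows from Lemma~\ref{maxprin}.
\end{proof}

\section{Subvarieties of dimension greater than $q$}\label{sharpsect}

In this section we prove Theorem~\ref{sharp}. We move $Y$ by projective transformations close to the identity, a familiar device in the Levi problem on homogeneous manifolds (see Hirschowitz \cite{Hi}). The transformations used here fix a hyperplane pointwise, and a suitable barrier then confines the maximum of a function to a compact set.

Give $\PP^N$ the Fubini--Study metric $\omega=\Lev\log|x|^2$, and lift it to $\wh\Omega$. Fix $r\in(0,1/2)$ such that $\Omega$ contains the ball of radius $3r$ about each point of $Y$. Let $M$ be the compact set of pairs $(a,\ell)$, where $a\in\C^{N+1}$, $|a|\le r$, and $\ell$ is a linear form of norm $1$ on $\C^{N+1}$. For $z\in\wh Y$, write $\Up(z)=[x]$ with $|x|=1$, and set $|\ell|(z)=|\ell(x)|$. The path
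\[
s\mapsto[x+s\ell(x)a],\qquad 0\le s\le1,
\]
has length at most $2r|\ell|(z)$, so it lies in $\Omega$. Let $T_{a,\ell}(z)$ be the endpoint of its lift starting at $z$. This depends continuously on $(a,\ell,z)$. Each $T_{a,\ell}\colon\wh Y\to\wh\Omega$ is a holomorphic immersion, since it covers the restriction of a projective transformation. We have
\begin{equation}\label{move}
\dist(T_{a,\ell}(z),z)\le2r|\ell|(z).
\end{equation}

\begin{lem}\label{reach}
If $z\in\wh Y$, $w\in\wh\Omega$, and $\dist(z,w)<r/2$, then $w=T_{a,\ell}(z)$ for some $(a,\ell)\in M$.
\end{lem}

\begin{proof}
With $x$ as above, we have $\Up(w)=[x+a]$, where $a\perp x$ and $|a|<\tan(r/2)\le r$. Take $\ell=\langle\cdot,x\rangle$. The path $[x+sa]$ lies in the simply connected ball of radius $r/2$ about $[x]$. So does the projection of a path of length $<r/2$ from $z$ to $w$. Hence the two lifts have the same endpoint.
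\end{proof}

\begin{lem}\label{slope}
There are a continuous exhaustion function $f$ on $\wh Y$ and constants $c,R>0$ such that, at every point $z$ with $f(z)\ge R$,
\begin{enumerate}
\item[(a)] some $z'\in\wh Y$ satisfies $\dist(z,z')<r/4$ and $f(z')\le f(z)-c$; and
\item[(b)] $f$ is $C^\infty$ near $z$, and $\Lev f<(c/6)\,\omega$ at $z$.
\end{enumerate}
\end{lem}

\begin{proof}
By Hodge theory, each class in $H^1(Y,\R)$ is represented by the real part of a closed holomorphic $1$-form. Integrating such forms, we get a pluriharmonic map $H\colon\wh Y\to\R^m$ with $H(\gamma z)=H(z)+\gamma$ for $\gamma\in\Z^m$. Since $Y$ is compact, $H$ is proper and $dH$ is bounded. Let $f=|H|$. Where $f>0$, we have $\Lev f\le|\partial H|^2/f\le C\omega/f$ for a constant $C$.

For each unit vector $e\in\R^m$, the pluriharmonic function $\langle e,H\rangle$ is nonconstant, so it has no local minimum. Consider the supremum of $\langle e,H(z)-H(z')\rangle$ over the points $z'$ of the open ball of radius $r/4$ about $z$ for the intrinsic metric of $\wh Y$. As a function of $(z,e)$, it is positive, lower semicontinuous, and invariant under $\Z^m$. It is therefore greater than $2c$ for some constant $c>0$. Taking $e=H(z)/|H(z)|$, we find $z'$ in this ball with
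\[
f(z')\le f(z)+\langle e,H(z')-H(z)\rangle+\frac{|H(z')-H(z)|^2}{2f(z)}
\le f(z)-2c+\frac{C'}{f(z)},
\]
where $C'$ does not depend on $z$. Both claims follow for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\vphi$ be weakly $(n-1)$-convex or plurisubharmonic on $\wh\Omega$. On $M\times\wh Y$, define
\[
\Phi(a,\ell,z)=\vphi(T_{a,\ell}(z)),\qquad
u(a,\ell,z)=f(z)+\frac c3\log\max\left(|\ell|(z),\tfrac18\right).
\]
Then $\Phi$ is upper semicontinuous and $u$ is continuous. Since $\log8<3$, we have $f-c<u\le f$. Fix $t$ so large that the compact set $Q_t=\{u\le t\}$ is nonempty. Among the points at which $\Phi|_{Q_t}$ attains its maximum, choose one, $(a,\ell,z)$, at which $u$ is least. We claim that $f(z)<R$. Suppose instead that $f(z)\ge R$.

\smallskip
\noindent\textbf{Case 1: $|\ell|(z)\le1/8$.}
By \eqref{move}, the point $w=T_{a,\ell}(z)$ is within $r/4$ of $z$. Take $z'$ as in Lemma~\ref{slope}(a). Then $\dist(z',w)<r/2$, so Lemma~\ref{reach} gives $w=T_{a',\ell'}(z')$ for some $(a',\ell')\in M$. Thus $\Phi(a',\ell',z')=\Phi(a,\ell,z)$, while
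\[
u(a',\ell',z')\le f(z')\le f(z)-c<u(a,\ell,z).
\]
This contradicts the choice of $(a,\ell,z)$.

\smallskip
\noindent\textbf{Case 2: $|\ell|(z)>1/8$.}
Near $z$ we have $\Lev\log|\ell|=-\omega/2$. By Lemma~\ref{slope}(b), the function $v=u(a,\ell,\cdot)$ has negative definite Levi form at $z$. In local coordinates $\xi$ on $\wh Y$ centered at $z$,
\[
v(\xi)=v(0)+\operatorname{Re}p(\xi)+\Lev v(\xi,\xi)+o(|\xi|^2),
\]
where $p$ is a holomorphic polynomial with $p(0)=0$. The analytic set $A=\{p=0\}$ has dimension at least $n-1\ge1$ at $z$, and $v<v(z)$ on $A\sm\{z\}$ near $z$. By the choice of $(a,\ell,z)$, the restriction of $\vphi\circ T_{a,\ell}$ to $A$ has a strict local maximum at $z$. For weakly $(n-1)$-convex $\vphi$, this contradicts Lemma~\ref{maxprin}. For plurisubharmonic $\vphi$, it contradicts the maximum principle on a curve in $A$ through $z$.

\smallskip
The claim follows. Letting $t\to\infty$, we see that $\Phi$ attains its supremum $\mu$ over $M\times\wh Y$ at a point $(a,\ell,z)$ of the compact set $\{f\le R\}$. By Lemma~\ref{reach}, $\vphi\le\mu$ on $N(\wh Y;r/2)$, which proves (a). The function $\vphi\circ T_{a,\ell}$ has a maximum on $\wh Y$, so $\vphi$ is not strongly $(n-1)$-convex, which proves (b).

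If $\vphi$ is plurisubharmonic, then $\vphi\circ T_{a,\ell}\equiv\mu$ on $\wh Y$. The hyperplane $\{\ell=0\}$ meets $Y$, and $T_{a,\ell}$ fixes the points of $\wh Y$ lying over it. So $\vphi$ attains the value $\mu$ in the connected open set $N(\wh Y;r/2)$, and is therefore constant there. This proves (c).
\end{proof}

\end{document}
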